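\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A sharp threshold for a perfect metal in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional non-Fermi liquid with anomalous exponent $\alpha>1/2$ was predicted, neglecting vertex corrections, to conduct perfectly in weak disorder. We show that this threshold is exact for arrays of identical single-channel wires. For every $\alpha>1/2$ we construct a repulsive, finite-range density interaction for which all random backscattering and hopping processes, involving any number of electrons and wires, are irrelevant. For $\alpha<1/2$ no such interaction exists. For $\alpha>1$ the corresponding uniform perturbations are irrelevant as well, so that a completely stable array needs one channel per wire, where the earlier construction needed 23. The bounds on scaling dimensions are rigorous, and stability is meant in the sense of the weak-coupling renormalization group.
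\end{abstract}
\maketitle

Dilute two-dimensional electron systems can conduct better and better as they are cooled \cite{exps}, although scaling theory excludes a metal of independent electrons in a two-dimensional random potential \cite{g4}. Whether repulsion can protect a metal against disorder at zero temperature is therefore a question of principle as well as of experiment.

Renormalization group (RG) studies of diffusing electrons point to a metal in special limits, such as many valleys \cite{amf} or ferromagnetic criticality \cite{nbr}. Chakravarty, Yin and Abrahams (CYA) \cite{cya} started instead from a clean non-Fermi liquid with tunneling density of states $|\omega|^\alpha$. They found that the disorder strength scales as $e^{(1-2\alpha)l}$, and inferred a perfect metal for $\alpha>1/2$. However, they postulated the spectral function and neglected vertex corrections. No Hamiltonian with the assumed properties was given.

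Vertex corrections can be kept exactly in sliding Luttinger liquids, which are arrays of wires coupled by forward scattering \cite{efkl,vc,mkl}. These were shown to withstand disorder and restricted families of interwire couplings. But enlarging the family shrinks the stable region drastically \cite{vc}, and Coulomb-like interactions give unstable arrays \cite{coul}. Plamadeala, Mulligan and Nayak \cite{pmn} achieved stability at all orders with 23 channels per wire and specially chosen density and current couplings. Murthy and Nayak \cite{mn} used two channels and repulsive interactions, but could control perturbations only up to a fixed order. To our knowledge, no array of single-channel wires has been shown to be completely stable. Here we construct such arrays, with repulsive density interactions alone, and we find the smallest exponent $\alpha$ at which they can withstand disorder.

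We take parallel wires, labeled by $j\in\mathbb{Z}$, each with one spinless channel. The fermions are $\psi_{R/L,j}\sim e^{i(\theta_j\mp\phi_j)}$, the densities are $-\partial_x\phi_j/\pi$, and wires a distance $d$ apart interact through a potential $\pi v_Fu_d\,\delta(x-x')$, with $u_d=u_{-d}$. The Hamiltonian is
\begin{align}
H_0=\frac{v_F}{2\pi}\int dx\Big[&\sum_j\big[(\partial_x\theta_j)^2+(\partial_x\phi_j)^2\big]\nonumber\\
&+\sum_{j,j'}u_{j-j'}\,\partial_x\phi_j\,\partial_x\phi_{j'}\Big].
\label{H}
\end{align}
Let $q$ be the transverse momentum and $z=e^{iq}$. We identify a sequence $f_d$ with the function $f=\sum_df_dz^d$, and write $\langle f\rangle=\int_{-\pi}^{\pi}f\,dq/2\pi$ and $\|f\|^2=\sum_d|f_d|^2$. We require $1+u(q)>0$. Each $q$ then labels a Luttinger liquid with parameter
\begin{equation}
K(q)=[1+u(q)]^{-1/2}.
\end{equation}

Up to gradient factors, which raise the dimension, every local operator is a combination of
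\begin{equation}
O_{mn}=\exp\Big[i\sum_j(m_j\phi_j+n_j\theta_j)\Big].
\end{equation}
Here $m$ and $n$ are integer sequences of finite support with $m_j\equiv n_j$ (mod 2). Since $H_0$ is quadratic, the scaling dimension is known exactly \cite{efkl,vc,mkl}:
\begin{equation}
\Delta(m,n)=\tfrac14\big\langle K|m|^2+K^{-1}|n|^2\big\rangle .
\label{dim}
\end{equation}
For free fermions it reduces to $\Delta_0=(\|m\|^2+\|n\|^2)/4$. The electron has $\Delta_0=1/2$ and $\Delta=(1+\alpha)/2$, where
\begin{equation}
1+\alpha=\tfrac12\langle K+K^{-1}\rangle .
\label{alpha}
\end{equation}
The density of states is thus $|\omega|^\alpha$, and $\alpha$ is the exponent of CYA.

A perturbation must contain an even number of fermions, so it has $\Delta_0\ge1$ unless $m=n=0$. Let $\Delta_*$ be the infimum of $\Delta$ over all these operators, including those that carry charge or conformal spin. The pure gradient terms, $m=n=0$, are treated later. A uniform coupling $g$, and the variance $D$ of a random coupling with short-range correlations, obey \cite{gs}
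\begin{equation}
\frac{dg}{dl}=(2-\Delta)g,\qquad \frac{dD}{dl}=(3-2\Delta)D .
\label{rg}
\end{equation}
The $p$th cumulant of the disorder has eigenvalue at most $1+p-p\Delta_*$. Hence $\Delta_*>3/2$ makes all the random couplings irrelevant, and $\Delta_*>2$ does the same for the uniform ones. The RG generates operators of every order and extent, so the bound must hold for all of them at once.

One direction is immediate. The hopping operator $\psi^\dagger_{R,0}\psi_{R,d}$ has dimension $\frac12\langle(K+K^{-1})(1-\cos qd)\rangle$. By the Riemann--Lebesgue lemma this tends to $1+\alpha$ as $d\to\infty$, so
\begin{equation}
\Delta_*\le1+\alpha .
\label{nogo}
\end{equation}
For $\alpha<1/2$, random hopping between any two sufficiently distant wires is relevant. This remains true with current-current interactions, which only change the function $K(q)$.

Our main result is that Eq.~(\ref{nogo}) is optimal. {\em Let $\alpha>0$, $0<\delta<1$, and an integer $M\ge2$ be given. There is a potential of finite range $N$, with $u_0>u_1>\dots>u_N>0$ and $1+u(q)>0$, whose electron exponent is exactly $\alpha$ and for which}
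\begin{align}
\Delta&\ge(1-\delta)(1+\alpha)\min(\Delta_0,M)&&\text{for all }m,n,\label{low}\\
\Delta&\le(1+\delta)(1+\alpha)\Delta_0&&\text{if }\Delta_0\le M .\label{up}
\end{align}
In particular $\Delta_*\ge(1-\delta)(1+\alpha)$. As $\delta\to0$, every operator of low order acquires the sum of the dimensions of its electrons, wherever they sit. For fermion bilinears Eq.~(\ref{rg}) then gives the CYA eigenvalue $1-2\alpha$, now with vertex corrections included.

The idea is to make $K(q)$ oscillate so rapidly, and with so variable a period, that an operator made of few electrons sees only the averages $\langle K\rangle$ and $\langle K^{-1}\rangle$. Both averages can exceed unity. This is a translation-invariant relative of the misalignment between interaction and operator lattice used in Ref.~\cite{mn}. It works because an integer sequence $y$ has $\sum_j|y_j|\le\|y\|^2$. For any bounded function $F$, therefore,
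\begin{equation}
\big|\langle F|y|^2\rangle\big|=\Big|\sum_{j,j'}F_{j-j'}y_jy_{j'}\Big|\le\|y\|^4\sup_d|F_d| ,
\label{sparse}
\end{equation}
however far apart the entries of $y$ may be.

For the explicit construction, let $0\le b<1$ and define
\begin{gather}
J_\pm=\langle(1+b\cos q)^{\mp1/2}\rangle,\nonumber\\
a^2=J_+/J_-,\qquad\kappa=(J_+J_-)^{1/2}.
\end{gather}
Convexity gives $a\ge1$, and the Schwarz inequality gives $\kappa\ge1$. The function $\kappa(b)$ is continuous, equals 1 at $b=0$, and diverges as $b\to1$. Fix $b_0<1$ with $\kappa(b_0)>1+\alpha$. All estimates below are uniform in $0\le b\le b_0$. Next set
\begin{equation}
w(q)=\cos N\chi(q),\qquad\chi(q)=\arccos(\tfrac12\cos q).
\end{equation}
This is the Chebyshev polynomial $T_N(\frac12\cos q)$, so $w_d=0$ for $|d|>N$. Our interaction is
\begin{gather}
1+u(q)=a^2[1+bw(q)]+s(q),\label{model}\\
s(q)=\sigma\Big|\sum_{j=0}^Nz^j\Big|^2,\qquad\sigma=3a^2\max_d|w_d| .\nonumber
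\end{gather}
The right side of Eq.~(\ref{model}) is at least $a^2(1-b)>0$. The term $s$ serves to make the potential repulsive. Indeed $s_d=\sigma(N+1-|d|)$ for $|d|\le N$, so for $0\le d\le N$
\[
u_d-u_{d+1}\ge\sigma-2a^2\max_{d'}|w_{d'}|>0,
\]
while $u_d=0$ for $d>N$.

We first show that the oscillating terms have uniformly small Fourier coefficients. Van der Corput's lemma \cite{stein} states that $|\int e^{i\Phi}dq|\le8\Lambda^{-1/2}$ on any interval where $|\Phi''|\ge\Lambda$. Here
\[
\chi''(q)=3\cos q\,(3+\sin^2q)^{-3/2}.
\]
For $|t|\ge1$, remove from the circle the intervals of half-width $|t|^{-1/3}$ about $q=\pm\pi/2$. On the two remaining arcs $|t\chi''|\ge|t|^{2/3}/5$. Thus, for every integer $d$,
\begin{equation}
\big|\langle e^{it\chi-iqd}\rangle\big|\le\frac{4+16\sqrt5}{2\pi}\,|t|^{-1/3}.
\label{vdc}
\end{equation}
Let $W_\pm=[a^2(1+bw)]^{\mp1/2}$ be the values that $K^{\pm1}$ would have without $s$. They are bounded above and below by positive constants independent of $N$. As functions of the angle $N\chi$ they are analytic and periodic, and by the choice of $a$ both have mean $\kappa$. Hence $W_\pm-\kappa=\sum_{k\ne0}\gamma^\pm_ke^{ikN\chi}$ with $\sum_k|\gamma_k^\pm|$ bounded. Equation~(\ref{vdc}) gives
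\begin{gather}
\eta\equiv\max_\pm\sup_d|(W_\pm-\kappa)_d|=O(N^{-1/3}),\nonumber\\
\sigma=O(N^{-1/3}).
\end{gather}

Next we restore $s$. We have $s\le4\sigma/|1-z|^2$, and therefore $\langle\sqrt s\rangle=O(N^{-1/6}\ln N)$ once the trivial bound $s\le\sigma(N+1)^2$ is used near $q=0$. Put
\begin{equation}
L=4M,\quad\epsilon=\Big(\frac{\delta}{6L}\Big)^2,\quad h=\frac{|1-z|^2}{|1-z|^2+\epsilon}.
\end{equation}
For large $N$, $4\sigma W_+^2\le\epsilon$ everywhere, so that
\[
W_+\ge K=\frac{W_+}{(1+sW_+^2)^{1/2}}\ge\frac{W_+}{1+sW_+^2}\ge hW_+ .
\]
Also $W_-\le K^{-1}\le W_-+\sqrt s$. For both signs, then,
\begin{equation}
hW_\pm\le K^{\pm1}\le W_\pm+\sqrt s .
\label{sandwich}
\end{equation}
Let $m$ now be any nonzero integer sequence. The upper bound in Eq.~(\ref{sandwich}), together with Eq.~(\ref{sparse}), gives $\langle K^{\pm1}|m|^2\rangle\le\kappa\|m\|^2+(\eta+\langle\sqrt s\rangle)\|m\|^4$. For large $N$ it follows that
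\begin{equation}
\langle K^{\pm1}|m|^2\rangle\le(1+\tfrac\delta3)\,\kappa\|m\|^2\quad\text{if }\|m\|^2\le L .
\label{up1}
\end{equation}

The lower bound needs more care, because $K$ is small near $q=0$ and $m$ may be constant over long stretches. We use the integer sequence $y=(1-z)m$, for which
\[
h|m|^2=f|y|^2,\qquad f=(|1-z|^2+\epsilon)^{-1}\ge\tfrac15 .
\]
The function $\epsilon f=1-h$ has Fourier coefficients $p_d$ that form a two-sided geometric distribution:
\[
0<p_d\le p_0=\sqrt{\frac{\epsilon}{4+\epsilon}}\le\frac{\sqrt\epsilon}2,\qquad\sum_dp_d=1 .
\]
Choose a constant $Y$, independent of $N$, such that $YW_\pm\ge5\kappa L$ everywhere. If $\|y\|^2\ge Y$, then $\langle hW_\pm|m|^2\rangle\ge\kappa L$ at once. If $\|y\|^2<Y$, we apply Eq.~(\ref{sparse}) to $F=(W_\pm-\kappa)f$, whose Fourier coefficients are at most $\eta/\epsilon$ in modulus. This gives
\begin{equation}
\langle hW_\pm|m|^2\rangle\ge\kappa\langle h|m|^2\rangle-\eta Y^2/\epsilon .
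\label{mid}
\end{equation}

It remains to bound
\begin{equation}
\langle h|m|^2\rangle=\sum_{d>0}p_d\sum_j(m_{j+d}-m_j)^2 .
\end{equation}
Let $S$ be the support of $m$, and let $\nu=\min(|S|,L)$. If $j$ is one of the $\nu$ rightmost sites of $S$, then $j+d\in S$ for at most $\nu-1$ positive values of $d$. The other pairs $(j,j+d)$ contribute at least
\[
m_j^2\big[\tfrac12(1-p_0)-(\nu-1)p_0\big]\ge m_j^2\big(\tfrac12-Lp_0\big).
\]
The $\nu$ leftmost sites contribute in the same way through pairs $(j-d,j)$ with $j-d\notin S$, and no pair is counted twice. On either set of $\nu$ sites, $\sum m_j^2\ge\min(\|m\|^2,L)$. Since $2Lp_0\le\delta/6$, we obtain $\langle h|m|^2\rangle\ge(1-\delta/6)\min(\|m\|^2,L)$. For large $N$ the last term of Eq.~(\ref{mid}) is below $\delta/6$. In both cases, therefore,
\begin{equation}
\langle K^{\pm1}|m|^2\rangle\ge(1-\tfrac\delta3)\,\kappa\min(\|m\|^2,L).
\label{low1}
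\end{equation}

Finally we tune $b$. Take $m=1$ in Eqs.~(\ref{up1}) and (\ref{low1}). As $\delta$ is arbitrary, the exponent (\ref{alpha}) converges to $\kappa(b)-1$ as $N\to\infty$, uniformly in $b$. It is continuous in $b$, so for large $N$ it takes the prescribed value $\alpha$ at some $b\in(0,b_0)$. At that point $(1-\delta/3)\kappa\le1+\alpha\le(1+\delta/3)\kappa$. Inserting Eqs.~(\ref{up1}) and (\ref{low1}) in Eq.~(\ref{dim}), once for $m$ and once for $n$, we arrive at Eqs.~(\ref{low}) and (\ref{up}). This completes the proof.

To summarize: at fixed $\alpha$, the supremum of $\Delta_*$ over single-channel arrays is exactly $1+\alpha$, and it is approached by repulsive potentials of finite range that decrease with distance. Stability against all the random couplings is possible above $\alpha=1/2$ and impossible below it. For the uniform couplings in a clean array, the threshold is $\alpha=1$.

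The range can be made short if one gives up control of $\alpha$. For an integer $k\ge2$, $0<r<1$ and $\lambda>0$, consider
\begin{equation}
1+u(q)=\lambda^{-2}|1+rz|^{4k},
\label{binom}
\end{equation}
which has range $2k$. Since $|1+rz|^2=(1-r)^2+r|1+z|^2$, the right side is a positive combination of binomial profiles. The potential is therefore positive and decreasing whenever $r^{2k}\binom{4k}{2k}>(2k+1)\lambda^2$, which ensures $u_0>u_1$ and holds in all the cases below. By Jensen's formula, $\langle\ln|1+rz|\rangle=0$, and $\langle\ln|m|\rangle\ge0$ for a nonzero integer sequence. Convexity of the exponential then gives, for $m\ne0$,
\begin{equation}
\langle K|m|^2\rangle\ge\exp\langle\ln(K|m|^2)\rangle\ge\lambda .
\end{equation}
For $n\ne0$ we use $K^{-1}\ge r^k|1+z|^{2k}/\lambda$ and the classical bound $\|(1+z)^kn\|^2\ge2k$ \cite{pte} to get $\langle K^{-1}|n|^2\rangle\ge\lambda'\equiv2kr^k/\lambda$. If one of $m,n$ vanishes, the other is twice an integer sequence. Hence every nontrivial $O_{mn}$ obeys
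\begin{equation}
\Delta\ge\min\big[\lambda,\ \lambda',\ \tfrac14(\lambda+\lambda')\big].
\end{equation}
The choice $(k,r,\lambda)=(4,0.98,1.6)$ has range 8 and $\Delta_*>1.55$. The choice $(7,0.99,2.1)$ has range 14 and $\Delta_*>2.07$. With $r^k=1/2$ and $\lambda=\sqrt k$, one has $\Delta_*\ge\sqrt k/2$, which is as large as we please.

We turn to the pure gradient terms. Those of third or higher order are irrelevant, and so are random quadratic ones. Quadratic terms that are uniform in $x$ are marginal. They change the positive matrix $V$ in $H_0=\int dx\,\partial_x\Phi^TV\partial_x\Phi/2\pi$, where $\Phi=(\phi,\theta)$. Let $X$ be the matrix that exchanges $\phi$ and $\theta$. In the variables $V^{1/2}\Phi$ the Hamiltonian is a sum of squares and the commutator matrix is $V^{1/2}XV^{1/2}$. Diagonalizing the latter gives $\Delta=\frac14(m,n)\,C\,(m,n)^T$, with
\begin{equation}
C=V^{-1/2}\big|V^{1/2}XV^{1/2}\big|V^{-1/2}.
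\end{equation}
This is the geometric mean of the operators $V^{-1}$ and $XVX$, which is monotone and homogeneous of degree $1/2$ in each argument \cite{ando}. If $(1-\zeta)V\le V'\le(1+\zeta)V$, it follows that
\begin{equation}
\Delta'(m,n)\ge\sqrt{\frac{1-\zeta}{1+\zeta}}\;\Delta(m,n)
\label{open}
\end{equation}
for all $m,n$ simultaneously. Our fixed points thus lie inside stable phases. Small current couplings, summable tails of the potential, and small wire-to-wire variations are all tolerated.

Terms linear in the gradients are removed exactly by shifting the fields \cite{gs}. For a white-noise forward-scattering potential of strength $D_f$, independent on each wire, the shift attaches a random phase to $O_{mn}$. The correlations of this phase decay as
\[
\exp\big[-D_f\langle K^4|m|^2\rangle|x|/2v_F^2\big].
\]
The decay rate is bounded away from zero for $m\ne0$. At long distances all uniform couplings with $m\neq0$ therefore act as random ones, and their threshold drops to $3/2$. A charge-conserving operator with $m=0$ has even $n_j$ with $\sum_jn_j=0$. It has $\Delta_0\ge2$, and by Eq.~(\ref{low}) its dimension exceeds 3 whenever $(1-\delta)(1+\alpha)>3/2$. So once forward scattering is included in the fixed point, $\alpha>1/2$ suffices for stability against all weak charge-conserving perturbations, random or not.

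The resulting state is a perfect conductor. The total current along the wires commutes with $H_0$, and $O_{mn}$ changes it in proportion to $\sum_jm_j$. To lowest order in the disorder, which flows to zero, the resistivity is given by the standard expression \cite{lp,gs}
\begin{equation}
\varrho(T)\sim\sum_{m,n}D_{mn}\Big(\sum_jm_j\Big)^2T^{2\Delta(m,n)-2},
\end{equation}
with nonuniversal prefactors absorbed in $D_{mn}$. Its leading exponent lies between $2\Delta_*-2$ and the backscattering value $2\langle K\rangle-2$. For the model (\ref{model}), both are within $2\delta(1+\alpha)$ of $2\alpha$. The state is not a superconductor: every pair operator has $\Delta>1$, so its susceptibility stays finite.

Conduction in all directions is obtained by crossing two such arrays at right angles. Mukhopadhyay, Kane and Lubensky \cite{csll} showed that a density coupling between the arrays preserves Eq.~(\ref{dim}) and shifts $K(q)$ only at second order in that coupling. For weak coupling this is covered by Eq.~(\ref{open}). A product of nontrivial operators from the two arrays has total $\Delta_0\ge1$, so its dimension exceeds $3/2$ by Eq.~(\ref{low}). Successive crossings along a wire involve different transverse wires, whose operators $O_{mn}$ are uncorrelated at the fixed point. Such couplings thus scale like random ones, and are irrelevant. By fourfold symmetry the network has an isotropic conductivity, which diverges as $T\to0$.

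Four comments define the scope of these results.

(1) The inequalities for the scaling dimensions are proved without approximation for the Hamiltonian (\ref{H}). The step from dimensions to stability and transport is the weak-coupling RG, as in Refs.~\cite{cya,pmn,mn}. We have not proved that perturbation theory converges at finite disorder. For $\alpha<1/2$ we have shown that the fixed point is unstable, but not that the flow ends in an insulator. The borderline case $\alpha=1/2$ is left open.

(2) A large $\alpha$ does not by itself guarantee a metal. If $u(q)\ge0$ for all $q$, then $K\le1$, and backscattering, of dimension $\langle K\rangle$, is relevant however large $\alpha$ may be. A repulsive potential must therefore have a Fourier transform that is negative somewhere. The CYA criterion is necessary in all these arrays, and it becomes sufficient when the vertex corrections are made small, as in Eqs.~(\ref{low}) and (\ref{up}).

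(3) The examples are designed for proof. Our estimates for Eq.~(\ref{model}) require a range of order $\delta^{-9}$ at fixed $\alpha$ and $M$, and we have not tried to optimize this. Equation~(\ref{binom}) has short range, but it lies very close to the transverse density instability identified in Ref.~\cite{vc}, and its window of stability is correspondingly narrow.

(4) Our electrons are spinless and move along wires. Whether a continuum electron gas with a closed Fermi surface can realize the same scaling is not settled here, and we make no claim to describe the samples of Ref.~\cite{exps}.

\begin{thebibliography}{99}
\bibitem{exps} E. Abrahams, S. V. Kravchenko, and M. P. Sarachik, Rev. Mod. Phys. {\bf 73}, 251 (2001).
\bibitem{g4} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{amf} A. Punnoose and A. M. Finkel'stein, Science {\bf 310}, 289 (2005).
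\bibitem{nbr} P. A. Nosov, I. S. Burmistrov, and S. Raghu, Phys. Rev. Lett. {\bf 125}, 256604 (2020).
\bibitem{cya} S. Chakravarty, L. Yin, and E. Abrahams, Phys. Rev. B {\bf 58}, R559 (1998).
\bibitem{efkl} V. J. Emery, E. Fradkin, S. A. Kivelson, and T. C. Lubensky, Phys. Rev. Lett. {\bf 85}, 2160 (2000).
\bibitem{vc} A. Vishwanath and D. Carpentier, Phys. Rev. Lett. {\bf 86}, 676 (2001).
\bibitem{mkl} R. Mukhopadhyay, C. L. Kane, and T. C. Lubensky, Phys. Rev. B {\bf 64}, 045120 (2001). This paper already observed that repulsive interwire couplings can make single-wire backscattering irrelevant.
\bibitem{coul} S. Sur and K. Yang, Phys. Rev. B {\bf 96}, 075131 (2017); V. Fleurov, V. Kagalovsky, I. V. Lerner, and I. V. Yurkevich, J. Phys.: Condens. Matter {\bf 30}, 185602 (2018).
\bibitem{pmn} E. Plamadeala, M. Mulligan, and C. Nayak, Phys. Rev. B {\bf 90}, 241101(R) (2014).
\bibitem{mn} C. Murthy and C. Nayak, Phys. Rev. Lett. {\bf 124}, 136801 (2020).
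\bibitem{gs} T. Giamarchi and H. J. Schulz, Phys. Rev. B {\bf 37}, 325 (1988).
\bibitem{stein} E. M. Stein, {\em Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII, Sec.~1. The use of a nonlinear phase to flatten Fourier coefficients is classical.
\bibitem{pte} Write $(1+z)^kn=\sum_j(-1)^jy_jz^j$. Then $\sum_jy_jj^p=0$ for $0\le p<k$. Enter each $j$, repeated $|y_j|$ times, in one of two lists according to the sign of $y_j$. The lists are disjoint, have the same nonzero length, and have equal power sums through order $k-1$. If their length were less than $k$, Newton's identities would make them coincide. Hence $\|y\|^2\ge\sum_j|y_j|\ge2k$. This is the elementary bound in the Prouhet--Tarry--Escott problem; see P. Borwein and C. Ingalls, Enseign. Math. {\bf 40}, 3 (1994). It is also used for spectral-null codes by R. Karabed and P. H. Siegel, IEEE Trans. Inf. Theory {\bf 37}, 818 (1991).
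\bibitem{ando} T. Ando, Linear Algebra Appl. {\bf 26}, 203 (1979). The geometric mean of $A$ and $B$ is $A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$.
\bibitem{lp} A. Luther and I. Peschel, Phys. Rev. Lett. {\bf 32}, 992 (1974).
\bibitem{csll} R. Mukhopadhyay, C. L. Kane, and T. C. Lubensky, Phys. Rev. B {\bf 63}, 081103(R) (2001).
\end{thebibliography}
\end{document}
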